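\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cp}{cap}
\allowdisplaybreaks

\title[Fractional Hardy inequality and quasiadditivity]{Fractional Hardy inequality and quasiadditivity of capacity: optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an open set admits a fractional $(s,p)$-Hardy inequality exactly when its fractional capacity is quasiadditive over Whitney cubes and is not identically zero. This holds for all proper open subsets of $\R^n$, all $0<s<1$ and all $0<p<\infty$. For every choice of the parameters we also find the optimal bound for the Hardy constant in terms of the quasiadditivity constant. When $sp\le n$, the bound is linear, a power, a power with a logarithmic correction, or exponential, depending on $n$, $s$ and $p$.
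\end{abstract}

\maketitle

\section{Introduction}

Let $0<s<1$ and $0<p<\infty$, and let $\emptyset\ne G\subsetneq\R^n$ be open. We denote by $H(G)\in(0,\infty]$ the least constant $H$ such that
\begin{equation}\label{e.hardy}
\int_G\frac{|u(x)|^p}{\dist(x,\partial G)^{sp}}\,dx
\le H\int_G\int_G\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx=:H\,\E(u)
\end{equation}
for all $u\in C_c(G)$. If $H(G)<\infty$, then $G$ is said to admit an $(s,p)$-Hardy inequality. The associated capacity of a compact set $K\subset G$ is
\[
\cp_{s,p}(K,G)=\inf\{\E(u): u\in C_c(G),\ u\ge1\text{ on }K\}.
\]
Let $\W(G)$ be the Whitney decomposition of $G$. We write $N(G)$ and $N_0(G)$ for the least constants in
\begin{align*}
\sum_{Q\in\W(G)}\cp_{s,p}(K\cap Q,G)&\le N\cp_{s,p}(K,G),&&K\subset G\text{ compact},\\
\sum_{Q\in\F}\cp_{s,p}(Q,G)&\le N_0\cp_{s,p}\Big(\bigcup_{Q\in\F}Q,G\Big),&&\F\subset\W(G)\text{ finite}.
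\end{align*}
The capacity is \emph{quasiadditive} if $N(G)<\infty$, and \emph{weakly quasiadditive} if $N_0(G)<\infty$. (The weak notion used in \cite{DV,LV} lies formally between these two.)

Dyda and V\"ah\"akangas \cite{DV} proved the following for bounded $G$, $p>1$ and $sp<n$: the Hardy inequality holds if and only if the capacity is (weakly) quasiadditive and extension by zero is bounded on $C_c(G)$ in the $W^{s,p}$-seminorm. They asked whether the extension property can be replaced by the lower bound
\begin{equation}\label{e.testing}
\cp_{s,p}(Q,G)\ge c\,\ell(Q)^{n-sp},\qquad Q\in\W(G),
\end{equation}
where $\ell(Q)$ is the side length of $Q$. Luiro and V\"ah\"akangas \cite[Theorem 4.3]{LV} showed that it can, under the same restrictions on $G$, $s$ and $p$. Related results for unbounded John domains are in \cite{HV}. The model for these theorems is the work of Lehrb\"ack and Shanmugalingam \cite{LS} on the first order Hardy inequality, where the counterpart of \eqref{e.testing} is also a separate condition; see \cite{A1,A2} for earlier results and \cite{ILV} for weighted ones.

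Some second condition is needed, since the capacity may vanish on all compact sets and is then trivially quasiadditive. This happens in a cube when $sp<1$, see \cite{D} and \cite[\S6]{DV}. Let us call $G$ \emph{nondegenerate} if $\cp_{s,p}(K,G)>0$ for at least one compact set $K\subset G$. Our first result says that degeneracy is the only obstruction.

\begin{thm}\label{t.char}
Let $0<s<1$ and $0<p<\infty$. For an open set $\emptyset\ne G\subsetneq\R^n$ the following conditions are equivalent.
\begin{itemize}
\item[(1)] $G$ admits an $(s,p)$-Hardy inequality;
\item[(2)] $G$ is nondegenerate and $\cp_{s,p}(\cdot,G)$ is quasiadditive;
\item[(3)] $G$ is nondegenerate and $\cp_{s,p}(\cdot,G)$ is weakly quasiadditive.
\end{itemize}
\end{thm}

For bounded sets, the zero extension property and \eqref{e.testing} each imply nondegeneracy. So Theorem \ref{t.char} recovers the characterizations of \cite{DV,LV}, and it answers the question of \cite{DV} for all open sets and all parameters.

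Nondegeneracy involves no constant. One can therefore ask for a bound on $H(G)$ in terms of $N(G)$ alone, and for the best such bound. This is our main result.

\begin{thm}\label{t.main}
Let $0<s<1$ and $0<p<\infty$. There is $C=C(n,s,p)$ such that every nondegenerate open set $\emptyset\ne G\subsetneq\R^n$ satisfies $1\le N_0(G)\le N(G)\le CN_0(G)$ and
\begin{equation}\label{e.main}
C^{-1}N(G)\le H(G)\le C\,\Phi(N(G)).
\end{equation}
Here, with $\Psi(t)=t/\log(1+t)$,
\[
\Phi(t)=
\begin{cases}
e^{Ct},& \text{if } sp<1=n,\\
t^{(n-sp)/(n-1)}\,\Psi(t)^{sp/n},& \text{if } sp<1<n,\\
t^{1-1/p}\,\Psi(t)^{1/n},& \text{if } sp=1<n<p,\\
t,& \text{if } sp=1<p\le n,\text{ or if }1<sp<n,\\
t^p,& \text{if } sp=n,\\
1,& \text{if } sp>n.
\end{cases}
\]
\end{thm}

The function $\Phi$ cannot be improved in any of the cases, logarithms included.

\begin{thm}\label{t.sharp}
Let $0<s<1$ and $0<p<\infty$ with $sp\le n$. There are $c>0$ and bounded nondegenerate open sets $G_k\subset\R^n$ such that $N(G_k)$ is finite, $N(G_k)\to\infty$, and
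\[
H(G_k)\ge c\,\Phi(N(G_k)).
\]
If $sp<1=n$, this is to be read as $\log H(G_k)\ge cN(G_k)$. If $sp<n$, then the lower bound in \eqref{e.main} is also attained, up to a constant, along another such sequence.
\end{thm}

We make no claim about the optimality of the lower bound in \eqref{e.main} when $sp=n$. That lower bound is already contained in the proof of \cite[Proposition 4.1]{DV}. Two cases of the upper bound are close to known results. If $sp>1$, then extension by zero is always bounded, by the inequality of Loss and Sloane \cite[Theorem 1.2]{LoS}; compare \cite{LW}. Combined with \cite{DV}, this essentially gives the case $1<sp<n$ for bounded sets. If $sp>n$, then the Hardy inequality is known to hold in every proper open set; see \cite{CP} for the seminorm over $\R^n$. We include short proofs of both cases. The main difficulty lies in the range $sp\le1$, where a Whitney cube can have much smaller capacity than $\ell(Q)^{n-sp}$.

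The idea is that a cube of small capacity is surrounded by many cubes of about the same capacity, whose union has hardly any more. Quasiadditivity limits the number of these cubes. A single chain of cubes running to the boundary gives Theorem \ref{t.char}. For the optimal bounds we pass to the first scale at which $G$ has small density, and there we find the cubes at the ends of line segments in $G$.

The paper is organized as follows. Notation and basic estimates are in \S\ref{s.prelim}. In \S\ref{s.necessary} we turn quasiadditivity into a weighted embedding and prove the lower bound in \eqref{e.main}. Theorem \ref{t.char} is proved in \S\ref{s.sufficient}, together with the cases $n=1$ and $sp\ge n$ of Theorem \ref{t.main}. The other cases are treated in \S\ref{s.optimal}, and \S\ref{s.examples} contains the examples for Theorem \ref{t.sharp}.

\section{Preliminaries}\label{s.prelim}

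Throughout, $\alpha=sp$ and $d(x)=\dist(x,\partial G)$. Note that $\alpha\ge1$ forces $p>1$. The constants in $\lesssim$ and $\simeq$ depend only on $n$, $s$ and $p$. We usually drop $G$ from the notation, and write $\cp(K)$ for $\cp_{s,p}(K,G)$. For a cube $S$ we put $\mu(S)=\ell(S)^{n-\alpha}$. For $A,B\subset G$ we put
\[
\E(u;A,B)=\int_A\int_B\frac{|u(x)-u(y)|^p}{|x-y|^{n+\alpha}}\,dy\,dx,\qquad \E(u;A)=\E(u;A,A).
\]

\subsection{Whitney cubes}
The family $\W=\W(G)$ consists of closed dyadic cubes with disjoint interiors and union $G$, and
\begin{equation}\label{e.whitney}
\diam(Q)\le d(x)\le5\diam(Q),\qquad x\in Q\in\W.
\end{equation}
The cubes $\widehat Q=\frac98Q$ lie in $G$, are locally finite there and have bounded overlap, see \cite[VI.1]{St}. Fix functions $\chi_Q\le\phi_Q\le\chi_{\frac{17}{16}Q}$ with Lipschitz constant $\lesssim\ell(Q)^{-1}$. For $v\in C(G)$,
\begin{equation}\label{e.cutoff}
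\E(v\phi_Q)\lesssim\E(v;\widehat Q)+\ell(Q)^{-\alpha}\int_{\widehat Q}|v|^p.
\end{equation}
Indeed, on $\widehat Q\times\widehat Q$ the difference of $v\phi_Q$ is $\lesssim|v(x)-v(y)|+|v(x)||x-y|/\ell(Q)$, and all other pairs that contribute satisfy $|x-y|\gtrsim\ell(Q)$. Taking $v=1$, we get $\cp(Q)\lesssim\mu(Q)$.

\subsection{Means}
Let $u\in C_c(G)$, and let $A,B\subset G$ be bounded sets of positive measure. We write
\[
M(A)=M(u,A)=\Big(\fint_A|u|^p\Big)^{1/p},\qquad q=\min\{1,p\}.
\]
By \eqref{e.whitney}, $\int_G|u|^pd^{-\alpha}\simeq\sum_{Q\in\W}\mu(Q)M(Q)^p$. The triangle inequality for $\|\cdot\|^q_{L^p(A\times B)}$ gives
\begin{equation}\label{e.mean}
\begin{split}
|M(A)^q-M(B)^q|^{p/q}&\le\fint_A\fint_B|u(x)-u(y)|^p\,dy\,dx\\
&\le\frac{\diam(A\cup B)^{n+\alpha}}{|A||B|}\,\E(u;A,B).
\end{split}
\end{equation}
Let $\nu(A)$ be the largest number such that
\[
\nu(A)M(u,A)^p\le\E(u)\qquad\text{for all }u\in C_c(G).
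\]
Applying \eqref{e.mean} along a chain of sets $A_0,\dots,A_k$, we find that
\begin{equation}\label{e.chain}
\nu(A_0)^{-q/p}\le\nu(A_k)^{-q/p}+\sum_{j=0}^{k-1}\bigg(\frac{\diam(A_j\cup A_{j+1})^{n+\alpha}}{|A_j||A_{j+1}|}\bigg)^{q/p}.
\end{equation}
Finally, for a dyadic cube $S\subset\R^n$ let
\[
\PP(S)=\ell(S)^{-n-\alpha}\int_{G\cap7S}\int_{G\cap7S}|u(x)-u(y)|^p\,dy\,dx .
\]
The cubes $7S$ of a given size have bounded overlap, and $x,y\in7S$ implies $\ell(S)\gtrsim|x-y|$. Hence
\begin{equation}\label{e.psum}
\sum_{S\text{ dyadic}}\PP(S)\lesssim\E(u).
\end{equation}

\section{Necessary conditions for Hardy}\label{s.necessary}

The next proposition follows the scheme of \cite{LS,DV}, and it uses the truncation method of Maz'ya \cite{M}. In place of a weak Harnack inequality or a maximal function, we correct the test function cube by cube. A discrete convolution serves the same purpose in \cite{ILV}.

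\begin{prop}\label{p.embedding}
We have $\nu(Q)\simeq\cp(Q)$ for $Q\in\W$. If $G$ is nondegenerate, then $\nu(Q)>0$ for all $Q\in\W$,
\[
1\le N_0\le N\lesssim N_0\lesssim H,
\]
and
\begin{equation}\label{e.embedding}
\sum_{Q\in\W}\nu(Q)M(u,Q)^p\lesssim N\,\E(u),\qquad u\in C_c(G).
\end{equation}
\end{prop}

\begin{proof}
Let $u\in C_c(G)$. We may assume that $u\ge0$. For each $Q\in\W$ choose $x_Q\in Q$ at which the function $x\mapsto\int_{\widehat Q}|u(y)-u(x)|^p\,dy$ does not exceed its average over $Q$, and let $f_Q=u(x_Q)$. Then
\begin{equation}\label{e.fq}
\ell(Q)^{-\alpha}\int_{\widehat Q}|u-f_Q|^p\lesssim\E(u;\widehat Q).
\end{equation}
By \eqref{e.cutoff}, the function $g_Q=|u-f_Q|\phi_Q$ satisfies $\E(g_Q)\lesssim\E(u;\widehat Q)$. Only finitely many $g_Q$ are nonzero. Thus $v=u+\max_Qg_Q$ belongs to $C_c(G)$, $v\ge f_Q$ on $Q$, and
\[
\E(v)\lesssim\E(u)+\sum_Q\E(g_Q)\lesssim\E(u).
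\]
In particular $\cp(Q)f_Q^p\lesssim\E(u)$. By \eqref{e.fq} and $\cp(Q)\lesssim\mu(Q)$,
\begin{equation}\label{e.single}
\cp(Q)M(Q)^p\lesssim\cp(Q)f_Q^p+\E(u;\widehat Q)\lesssim\E(u).
\end{equation}
So $\cp(Q)\lesssim\nu(Q)$, and the inequality $\nu(Q)\le\cp(Q)$ is clear.

Suppose that $G$ is nondegenerate. The capacity is finitely subadditive, as one sees by taking maxima of test functions. Hence $\nu(Q)>0$ for some $Q\in\W$, and then for all of them by \eqref{e.chain}. It follows that $1\le N_0\le N$.

Let $v_k=\min\{(v-2^{k-1})_+,2^{k-1}\}$ for $k\in\Z$. For fixed $x$ and $y$, the numbers $|v_k(x)-v_k(y)|$ are at most $|v(x)-v(y)|$, and all but two of the nonzero ones equal $2^{k-1}$. Therefore $\sum_k\E(v_k)\lesssim\E(v)$. Since $2^{1-k}v_k=1$ on every cube with $f_Q\ge2^k$,
\begin{equation}\label{e.trunc}
\sum_Q\cp(Q)f_Q^p\lesssim\sum_{k}2^{kp}\sum_{f_Q\ge2^k}\cp(Q)\lesssim N_0\sum_k\E(v_k)\lesssim N_0\,\E(u).
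\end{equation}
Summing the first inequality in \eqref{e.single} over $Q$, we obtain \eqref{e.embedding}.

Now let $u\ge1$ on a compact set $K$. If $f_Q\ge\frac12$, then $\cp(K\cap Q)\le2^p\cp(Q)f_Q^p$. If $f_Q<\frac12$, then $2g_Q\ge1$ on $K\cap Q$, so that $\cp(K\cap Q)\lesssim\E(u;\widehat Q)$. Together with \eqref{e.trunc} this gives $N\lesssim N_0$. Finally, if $K$ is the union of a finite family $\F\subset\W$, then
\[
\sum_{Q\in\F}\cp(Q)\lesssim\sum_{Q\in\F}\mu(Q)\lesssim\int_Kd^{-\alpha}\le H\,\E(u).
\]
Thus $N_0\lesssim H$.
\end{proof}

\section{Sufficient conditions for Hardy}\label{s.sufficient}

Let $Q\in\W$ have centre $x$, and let $z\in\partial G$ be a point nearest to $x$. For $j\ge0$ choose $Q_j\in\W$ containing $x_j=z+8^{-j}(x-z)$. Thus $Q_0=Q$. Since $d(x_j)=8^{-j}d(x)$, the cubes $Q_j$ are distinct by \eqref{e.whitney}, and
\[
\ell(Q_j)\simeq\diam(Q_j\cup Q_{j+1})\simeq8^{-j}\ell(Q),\qquad\dist(Q,Q_j)\lesssim\ell(Q).
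\]
In particular, for given $j$ and $R$ there are boundedly many $Q$ with $Q_j=R$. So the numbers $e_j(Q)=\E(u;Q_j,Q_{j+1})$ satisfy
\begin{equation}\label{e.ej}
\sum_{j}e_j(Q)\le\E(u)\quad\text{for each }Q,\qquad\sum_{Q}e_j(Q)\lesssim\E(u)\quad\text{for each }j.
\end{equation}
By \eqref{e.mean},
\begin{equation}\label{e.step}
|M(Q_j)^q-M(Q_{j+1})^q|^{p/q}\lesssim8^{j(n-\alpha)}\mu(Q)^{-1}e_j(Q).
\end{equation}
For integers $m\ge1$ we put $\gamma_m=8^{m(n-\alpha)}$ if $\alpha<n$, and $\gamma_m=m^{p-1}$ if $\alpha=n$.

\begin{lem}\label{l.descend}
Let $\alpha\le n$ and $\beta\ge\gamma_m$, and suppose that $Q\in\W$ satisfies $\mu(Q)\le\beta\nu(Q)$. Then $\mu(Q)\lesssim\beta\nu(Q_j)$ for $1\le j\le m$, and for $u\in C_c(G)$
\begin{equation}\label{e.descend}
\mu(Q)M(Q)^p\lesssim\frac1m\sum_{j=1}^m\mu(Q)M(Q_j)^p+\gamma_m\sum_{i=0}^{m-1}e_i(Q).
\end{equation}
\end{lem}

\begin{proof}
We add up the estimates \eqref{e.step}, using a geometric series if $\alpha<n$ and H\"older's inequality if $\alpha=n$. For $1\le j\le m$ this gives
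\[
|M(Q)^q-M(Q_j)^q|^{p/q}\lesssim\gamma_m\,\mu(Q)^{-1}\sum_{i=0}^{m-1}e_i(Q).
\]
Averaging over $j$ yields \eqref{e.descend}. The same estimate shows that
\[
M(Q_j)^p\lesssim\big(\nu(Q)^{-1}+\gamma_m\mu(Q)^{-1}\big)\E(u)\le2\beta\mu(Q)^{-1}\E(u)
\]
for all $u$, which is the first claim.
\end{proof}

\begin{prop}\label{p.sufficient}
If $\alpha>n$, then $H\lesssim1$. If $G$ is nondegenerate and $N<\infty$, then $H\lesssim N^p$ when $\alpha=n$, and $H\lesssim e^{CN}$ with $C=C(n,s,p)$ when $\alpha<n$.
\end{prop}

\begin{proof}
Let $\alpha>n$. Since $M(Q_j)=0$ for large $j$, inequality \eqref{e.step} and H\"older's inequality give $\mu(Q)M(Q)^p\lesssim\sum_j8^{-j(\alpha-n)/2}e_j(Q)$. Now sum over $Q$ and use \eqref{e.ej}.

Let $\alpha\le n$. Fix $Q\in\W$ and put $\beta=\mu(Q)/\nu(Q)$, which is finite by Proposition \ref{p.embedding}. If $\beta\ge\gamma_m$, then Lemma \ref{l.descend}, \eqref{e.embedding} and \eqref{e.ej} give
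\[
\mu(Q)M(Q)^p\le C_1\Big(\frac{\beta N}m+\gamma_m\Big)\E(u),\qquad u\in C_c(G),
\]
with $C_1=C_1(n,s,p)\ge1$. By the definition of $\nu(Q)$, this means that $\beta\le C_1(\beta N/m+\gamma_m)$. For $m=\lceil2C_1N\rceil$ we conclude that $\beta\le2C_1\gamma_m$, and this is also true if $\beta<\gamma_m$. Hence $\mu(Q)\lesssim\gamma_m\nu(Q)$ for all $Q$, and $H\lesssim\gamma_mN$ by \eqref{e.embedding}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.char}]
If (1) holds, then $\cp(Q)\ge H^{-1}\int_Qd^{-\alpha}>0$ for $Q\in\W$, and (2) follows from Proposition \ref{p.embedding}. Clearly (2) implies (3). If (3) holds, then $N<\infty$ by Proposition \ref{p.embedding}, and (1) follows from Proposition \ref{p.sufficient}.
\end{proof}

The same two propositions prove Theorem \ref{t.main} when $n=1$ or $\alpha\ge n$. The logarithms in the other cases come from the following refinement of \eqref{e.embedding}.

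\begin{lem}\label{l.log}
Let $\alpha<n$ and $\beta\ge1$, and let $G$ be nondegenerate. Then
\[
\sum_{\substack{Q\in\W\\ \mu(Q)\le\beta\nu(Q)}}\mu(Q)M(u,Q)^p\lesssim\frac{\beta N}{\log(1+\beta)}\,\E(u),\qquad u\in C_c(G).
\]
\end{lem}

\begin{proof}
If $\beta<\gamma_1^2$, this is \eqref{e.embedding}. Otherwise let $m$ be the largest integer with $\gamma_m\le\beta^{1/2}$, so that $m\simeq\log(1+\beta)$. We sum \eqref{e.descend} over the cubes with $\mu(Q)\le\beta\nu(Q)$.

Fix $R\in\W$, and consider those of the cubes for which $R\in\{Q_1,\dots,Q_m\}$. There are boundedly many of each side length, and each has $\mu(Q)\lesssim\beta\nu(R)$ by Lemma \ref{l.descend}. Since $\alpha<n$, summing a geometric series shows that the sum of their $\mu(Q)$ is $\lesssim\beta\nu(R)$. By \eqref{e.embedding} and \eqref{e.ej}, the sum in the lemma is therefore $\lesssim(\beta N/m+m\beta^{1/2})\E(u)$. As $m^2\lesssim\beta^{1/2}$ and $N\ge1$, the claim follows.
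\end{proof}

\section{Optimal bounds}\label{s.optimal}

In this section $n\ge2$, $\alpha<n$, $G$ is nondegenerate and $N<\infty$. By Proposition \ref{p.sufficient} we know that $H<\infty$, and this will allow us to absorb terms.

\subsection{Exposed cubes}
Let $c_0=2^{-n-2}|B(0,1)|<1$. For a dyadic cube $S$ we write $S^*=G\cap3S$. We say that $S$ is \emph{exposed} if
\[
|S^*|\ge c_0|S|\qquad\text{and}\qquad|G\cap5S|\le2^nc_0|S|.
\]
The family of exposed cubes is denoted by $\Ss$, and we put
\[
Y(u)=\sum_{S\in\Ss}\mu(S)M(u,S^*)^p\simeq\sum_{S\in\Ss}\ell(S)^{-\alpha}\int_{S^*}|u|^p .
\]

For $y\in G$ and a unit vector $\omega$, let $b(y,\omega)=\inf\{t>0:y+t\omega\notin G\}$. The chord of $G$ through $y$ in the direction $\omega$ is the component $I(y,\omega)$ of $G\cap(y+\R\omega)$ that contains $y$. Its length is $b(y,\omega)+b(y,-\omega)$. We give the unit sphere its normalized measure $d\omega$. If $S\in\Ss$ and $y\in S^*$, then $B(y,\ell(S))\subset5S$, so $G$ fills at most a quarter of this ball. Hence
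\begin{equation}\label{e.blocked}
b(y,\omega)\le\ell(S)\quad\text{for a set of directions of measure at least }\tfrac34.
\end{equation}
(Small density is used in the same way by Frank and Larson \cite{FL}.) In particular, $|I(y,\omega)|\le2\ell(S)$ for at least half of the directions. Summing a geometric series for each $\omega$, we get
\begin{equation}\label{e.width}
\sum_{S\in\Ss}\ell(S)^{-\alpha}\chi_{S^*}(y)\lesssim\int|I(y,\omega)|^{-\alpha}\,d\omega\le d(y)^{-\alpha}.
\end{equation}
Thus $Y(u)\lesssim H\E(u)$. Let $Z<\infty$ be the least number $Z\ge1$ such that
\[
Y(u)\le Z\,\E(u),\qquad u\in C_c(G).
\]
Then
\begin{equation}\label{e.nuS}
\nu(S^*)\ge\mu(S)/Z,\qquad S\in\Ss.
\end{equation}
We first bound $H$ in terms of $N$ and $Z$, and then $Z$ in terms of $N$.

Let $Q\in\W$, and let $Q=Q^{(0)}\subset Q^{(1)}\subset\dotsb$ be its dyadic ancestors. If $|(Q^{(j)})^*|<c_0|Q^{(j)}|$ for some $j$, we take the first such $j$, which is positive, and put $S(Q)=Q^{(j-1)}$. This cube is exposed, because $5S(Q)\subset3Q^{(j)}$. For $\Lambda\ge1$ let
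\[
\B_\Lambda=\{Q\in\W:S(Q)\text{ is defined and }\ell(S(Q))<\Lambda\,\ell(Q)\}.
\]

\begin{prop}\label{p.HZ}
Let $\Lambda\ge1$ and $\beta=1+Z\Lambda^{\alpha-n}$. Then $\mu(Q)\lesssim\beta\nu(Q)$ for all $Q\in\W\setminus\B_\Lambda$, and
\begin{equation}\label{e.HZlog}
H\lesssim\frac{\beta N}{\log(1+\beta)}+Z\Lambda^\alpha.
\end{equation}
In particular,
\begin{equation}\label{e.HZ}
H\lesssim N+ZN^{\alpha/n}.
\end{equation}
\end{prop}

\begin{proof}
Let $Q\notin\B_\Lambda$, and consider the chain $Q,(Q^{(0)})^*,(Q^{(1)})^*,\dots,S(Q)^*$. Its sets satisfy $|(Q^{(j)})^*|\simeq|Q^{(j)}|$. So the quotients in \eqref{e.chain} are $\lesssim2^{-j(n-\alpha)}\mu(Q)^{-1}$, and by \eqref{e.nuS}
\[
\nu(Q)^{-1}\lesssim\mu(Q)^{-1}+Z\mu(S(Q))^{-1}\le\beta\mu(Q)^{-1}.
\]
If $S(Q)$ is not defined, then the chain is infinite and $M(u,(Q^{(j)})^*)\to0$ for every $u\in C_c(G)$. In that case \eqref{e.mean} gives $\nu(Q)^{-1}\lesssim\mu(Q)^{-1}$ in the same way.

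By Lemma \ref{l.log}, the cubes outside $\B_\Lambda$ account for the first term in \eqref{e.HZlog}. If $Q\in\B_\Lambda$, then $Q\subset S(Q)^*$ and $d\ge\ell(S(Q))/\Lambda$ on $Q$. Therefore
\[
\sum_{Q\in\B_\Lambda}\int_Q|u|^pd^{-\alpha}\lesssim\Lambda^\alpha Y(u)\le Z\Lambda^\alpha\E(u).
\]
This proves \eqref{e.HZlog}, and \eqref{e.HZ} follows with $\Lambda=N^{1/n}$.
\end{proof}

\subsection{The case $sp\ge1$}
Here we use the reduction to one dimension of Loss and Sloane \cite{LoS}.

\begin{prop}\label{p.Zlarge}
We have $Z\lesssim1$ if $\alpha>1$, and $Z\lesssim N^{1-1/p}$ if $\alpha=1$.
\end{prop}

\begin{proof}
For a function $F$ of chords we write
\[
\int F(I)\,dI=\int\int_{\omega^\perp}\sum_IF(I)\,dz\,d\omega,
\]
where the sum is over the bounded components $I$ of $G\cap(z+\R\omega)$. We identify $I$ with an interval $(a,b)$, oriented by $\omega$. In this proof, means over subsets of $I$ are one-dimensional, and
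\[
[u]_I^p=\int_I\int_I\frac{|u(t)-u(t')|^p}{|t-t'|^{1+\alpha}}\,dt\,dt'.
\]
Polar coordinates and \eqref{e.width} give, respectively,
\begin{equation}\label{e.slice}
\int[u]_I^p\,dI\lesssim\E(u),\qquad Y(u)\lesssim\int|I|^{1-\alpha}M(I)^p\,dI.
\end{equation}
For $j\ge0$ let $J_j=\{t\in I:2^{-j-1}|I|<b-t\le2^{-j}|I|\}$. By \eqref{e.mean} in dimension one,
\begin{equation}\label{e.1d}
\begin{split}
&|M(I)-M(J_0)|^p\lesssim|I|^{\alpha-1}[u]_I^p,\\
&\sum_{j\ge0}(2^{-j}|I|)^{1-\alpha}|M(J_j)-M(J_{j+1})|^p\lesssim[u]_I^p.
\end{split}
\end{equation}
Moreover $M(J_j)=0$ for large $j$. If $\alpha>1$, it follows that $|I|^{1-\alpha}M(I)^p\lesssim[u]_I^p$, and $Z\lesssim1$ by \eqref{e.slice}.

Let $\alpha=1$. Put $\Lambda=Z^{1/(n-1)}\le Z$, and let $T\ge1$ be an integer with $2^T\ge Z$. By \eqref{e.1d} and H\"older's inequality, $M(I)^p\lesssim T^{p-1}[u]_I^p+M(J_j)^p$ for $T\le j<2T$. We average over these $j$ and get
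\[
M(I)^p\lesssim T^{p-1}[u]_I^p+\frac1T\int_{b-2^{-T}|I|}^b\frac{|u(t)|^p}{b-t}\,dt.
\]
Hence
\begin{equation}\label{e.YW}
Y(u)\lesssim T^{p-1}\E(u)+\frac1T\int_G|u|^pw,
\end{equation}
where
\[
w(x)=\int_{\{\omega\,:\,2^Tb(x,\omega)\le|I(x,\omega)|<\infty\}}\frac{d\omega}{b(x,\omega)}\le\frac1{d(x)}.
\]
For $Q\notin\B_\Lambda$ we have $\mu(Q)\lesssim\nu(Q)$ by Proposition \ref{p.HZ}. By \eqref{e.embedding}, these cubes contribute $\lesssim N\E(u)$ to the integral in \eqref{e.YW}.

To treat the other cubes, fix $S\in\Ss$ and write $r=\ell(S)$. Let $D_S\subset S$ be the union of the cubes $Q\in\B_\Lambda$ with $S(Q)=S$. On $D_S$ we have $b(x,\omega)\ge d(x)\ge r/\Lambda$. So only chords of length at least $2^Tr/\Lambda\ge r$ contribute to $w$ on $D_S$. A line contains boundedly many such chords that meet $S$, and on each of them
\[
\int_{I\cap D_S}\frac{dt}{b-t}\le\int_{r/\Lambda}^{r/\Lambda+\sqrt n\,r}\frac{dt}t\lesssim\log(2Z).
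\]
The lines of a given direction that meet $S$ have measure $\lesssim r^{n-1}$. Thus
\[
\int_{D_S}w\lesssim\mu(S)\log(2Z),\qquad\sup_{D_S}w\le\Lambda/r.
\]
Averaging $|u(x)|^p\lesssim|u(y)|^p+|u(x)-u(y)|^p$ over $y\in S^*$, we obtain
\[
\int_{D_S}|u|^pw\lesssim\log(2Z)\,\mu(S)M(S^*)^p+\Lambda\,\PP(S).
\]
By \eqref{e.psum}, the sum of these over $S\in\Ss$ is $\lesssim Z\log(2Z)\,\E(u)$.

Inserting the two contributions in \eqref{e.YW} and recalling the definition of $Z$, we find $C_2=C_2(n,s,p)\ge1$ such that
\[
Z\le C_2\Big(T^{p-1}+\frac{N+Z\log(2Z)}T\Big).
\]
The choice $T=\lceil N^{1/p}+2C_2\log(2Z)\rceil$ satisfies $2^T\ge Z$, and it lets us absorb the last term. It gives $Z\lesssim N^{1-1/p}+(\log(2Z))^{p-1}$, and hence $Z\lesssim N^{1-1/p}$.
\end{proof}

\subsection{The case $sp<1$}
The following lemma says that few segments in $G$ can end at a point where $G$ has low density. The reason is that such segments have to pass through a small cross-section.

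\begin{lem}\label{l.rays}
Let $S$ be a cube of side $r$, let $\omega$ be a unit vector, and let $0<t\le r$ and $\theta>0$. Let $X$ be the set of points $y\in3S$ for which there is $h\ge0$ such that
\[
[y,y+h\omega]\subset G\qquad\text{and}\qquad|G\cap B(y+h\omega,2\sqrt n\,t)|\le\theta t^n.
\]
Then $X$ is contained in a set of measure $\lesssim\theta r^n$.
\end{lem}

\begin{proof}
Use orthonormal coordinates $y=(y',y_n)$ in which $\omega=e_n$, and tile $\R^n$ by a grid of half-open cubes of side $t$ in these coordinates. Call a grid cube $P$ light if $|G\cap3P|\le\theta t^n$. If $y\in X$, then the grid cube containing $y+h\omega$ is light.

Fix a column $P'\times\R$ of the grid and a height $y_n$. Let $P=P'\times[a,a+t)$ be the lowest light cube in this column with $a+t>y_n$. If $y=(y',y_n)\in X$ lies in the column, then $P$ exists and $y_n+h\ge a$. There are two possibilities.

If $y_n\ge a-t$, then $y\in G\cap3P$. The number of light cubes $P$ for which $3P$ meets $3S$ is $\lesssim(r/t)^n$. So all these points $y$ lie in a set of measure $\lesssim\theta r^n$.

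If $y_n<a-t$, then $\{y'\}\times[a-t,a]\subset G\cap3P$. The points $y'\in P'$ with this property form a set of $(n-1)$-dimensional measure at most $\theta t^{n-1}$, and this set depends only on $P$. There are $\lesssim(r/t)^{n-1}$ columns that meet $3S$, and $y_n$ ranges over an interval of length $\lesssim r$. By Fubini's theorem, these points also lie in a set of measure $\lesssim\theta r^n$.
\end{proof}

\begin{prop}\label{p.Zsmall}
If $\alpha<1$, then $Z\lesssim N^{(n-\alpha)/(n-1)}$.
\end{prop}

\begin{proof}
Choose an integer $k\ge0$ such that $\delta=2^{-k}\simeq Z^{-1/(n-\alpha)}$. For $S\in\Ss$ we write
\[
r=\ell(S),\qquad\varepsilon=\delta r,\qquad F_S=\{y\in S^*:d(y)\le\varepsilon\}.
\]
We split $\Ss$ into two families.

Suppose first that $|F_S|\ge\frac14|S^*|$. By \eqref{e.mean},
\[
\mu(S)M(S^*)^p\lesssim r^{-\alpha}\int_{F_S}|u|^p+\PP(S).
\]
Since $\sum_S\ell(S)^{-\alpha}\chi_{F_S}\lesssim\delta^\alpha d^{-\alpha}$, these cubes contribute $\lesssim(\delta^\alpha H+1)\E(u)$ to $Y(u)$.

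Suppose then that $|F_S|<\frac14|S^*|$. By \eqref{e.blocked} and Fubini's theorem, there is a direction $\omega$ for which the set
\[
A=\{y\in S^*:d(y)>\varepsilon,\ b(y,\omega)\le r\}
\]
has measure at least $\frac12|S^*|\ge\frac12c_0r^n$. For $y\in A$, let $\pi(y)$ be the first point of the ray from $y$ in the direction $\omega$ at which $d=\varepsilon$. Then $[y,\pi(y)]\subset G$ and $\pi(y)\in5S$.

Put $\eta=(n-\alpha)/4$. We apply Lemma \ref{l.rays} with $t=2^j\varepsilon$ and $\theta=c\,2^{-j\eta}$ for $j=0,\dots,k$. If $c=c(n,s,p)>0$ is small enough, the exceptional sets have total measure at most $\frac14c_0r^n$. So there is $A'\subset A$ with $|A'|\gtrsim r^n$ such that, for $y\in A'$, the sets $A_j=G\cap B(\pi(y),2\sqrt n\,2^j\varepsilon)$ satisfy
\[
|A_j|\gtrsim2^{-j\eta}(2^j\varepsilon)^n,\qquad0\le j\le k.
\]

Let $\mathcal R(S)$ be the family of Whitney cubes that contain a point $\pi(y)$ with $y\in A'$. Each $R\in\mathcal R(S)$ has $\ell(R)\simeq\varepsilon$ and lies in $7S$. Apply \eqref{e.chain} to the chain $R,A_0,\dots,A_k,S^*$. The quotient for the $j$th step is
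\[
\lesssim2^{2j\eta}(2^j\varepsilon)^{\alpha-n}=2^{-2j\eta}\varepsilon^{\alpha-n}.
\]
By \eqref{e.nuS} and the choice of $\delta$, we also have $\nu(S^*)\ge r^{n-\alpha}/Z\simeq\varepsilon^{n-\alpha}$. Hence
\begin{equation}\label{e.good}
\nu(R)\gtrsim\mu(R),\qquad R\in\mathcal R(S).
\end{equation}

The points $y\in A'$ with $\pi(y)$ in a given cube $R$ lie in a tube of volume $\lesssim r\varepsilon^{n-1}$. So $\mathcal R(S)$ has $\gtrsim\delta^{1-n}$ members, and their union $V_S$ has measure $\gtrsim\delta r^n$. By \eqref{e.mean} and \eqref{e.good},
\begin{align*}
\mu(S)M(S^*)^p&\lesssim\delta^{-1}r^{-\alpha}\int_{V_S}|u|^p+\delta^{-1}\PP(S)\\
&\lesssim\delta^{\alpha-1}\sum_{R\in\mathcal R(S)}\nu(R)M(R)^p+\delta^{-1}\PP(S).
\end{align*}
A Whitney cube $R$ belongs to $\mathcal R(S)$ for boundedly many $S$, because $\ell(S)\simeq\ell(R)/\delta$ and $R\subset7S$. By \eqref{e.embedding} and \eqref{e.psum}, the cubes of the second family contribute $\lesssim(\delta^{\alpha-1}N+\delta^{-1})\E(u)$ to $Y(u)$.

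We have shown that $Z\lesssim\delta^\alpha H+\delta^{\alpha-1}N+\delta^{-1}$. With \eqref{e.HZ} this becomes
\[
Z\lesssim Z^{1-\frac\alpha{n-\alpha}}N^{\frac\alpha n}+Z^{\frac{1-\alpha}{n-\alpha}}N+Z^{\frac1{n-\alpha}}.
\]
Recall that $Z<\infty$ and $n-\alpha>1$. According to which term on the right is the largest, we obtain $Z\lesssim N^{(n-\alpha)/n}$, $Z\lesssim N^{(n-\alpha)/(n-1)}$, or $Z\lesssim1$. Each of these implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Propositions \ref{p.embedding} and \ref{p.sufficient}, only the upper bound for $n\ge2$, $\alpha<n$ and $N<\infty$ remains. Propositions \ref{p.Zlarge} and \ref{p.Zsmall} give $Z\lesssim N^\zeta$, where
\[
\zeta=0\ \text{ if }\alpha>1,\qquad\zeta=1-\tfrac1p\ \text{ if }\alpha=1,\qquad\zeta=\tfrac{n-\alpha}{n-1}\ \text{ if }\alpha<1.
\]
If $\alpha>1$, or if $\alpha=1$ and $p\le n$, then $\zeta\le1-\alpha/n$, and \eqref{e.HZ} gives $H\lesssim N$.

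In the other cases $\zeta>1-\alpha/n$. We take $\Lambda=\Psi(N)^{1/n}\ge1$ in Proposition \ref{p.HZ}. The number $\beta_0=N^\zeta\Lambda^{\alpha-n}$ is at least a constant multiple of a positive power of $N$. Hence $\beta\lesssim\beta_0$ and $\log(1+\beta_0)\gtrsim\log(1+N)$. Since $\Psi$ is increasing and $\Psi(2t)\le2\Psi(t)$, inequality \eqref{e.HZlog} gives
\[
H\lesssim\beta_0\Psi(N)+N^\zeta\Lambda^\alpha=2N^\zeta\Psi(N)^{\alpha/n}=2\Phi(N).\qedhere
\]
\end{proof}

\section{Examples}\label{s.examples}

We now prove Theorem \ref{t.sharp}, so $\alpha\le n$. Each example starts from a simple set $U$. We remove small Cantor sets from $U$ outside a chosen compact part. This forces the Hardy inequality to hold there, and it leaves the energy unchanged.

\begin{lem}\label{l.cantor}
There is a compact null set $E\subset[\frac38,\frac58]^n$ such that
\[
\int_{[0,1]^n}\frac{|u(x)|^p}{\dist(x,E)^\alpha}\,dx\lesssim\E(u;[0,1]^n)
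\]
for all continuous functions $u$ on $[0,1]^n$ that vanish near $E$.
\end{lem}

\begin{proof}
Fix $0<\lambda<\frac12$ with $2^n\lambda^{n-\alpha}>1$. Start from $[\frac38,\frac58]^n$, and replace each cube $P$ repeatedly by its $2^n$ corner cubes $P'$ of side $\lambda\ell(P)$. Let $E$ be the limit set. By considering the last generation for which $x$ lies in some $2P$, we see that
\[
\dist(x,E)^{-\alpha}\lesssim1+\sum_P\ell(P)^{-\alpha}\chi_{2P}(x),\qquad x\notin E.
\]
Summing over the cubes $P$ of generation $k\ge0$, put
\[
a_k=\sum_P\mu(P)M(2P)^p,\qquad b_k=\sum_P\ell(P)^{-n-\alpha}\int_{2P}\int_{2P}|u(x)-u(y)|^p\,dy\,dx.
\]
As in \eqref{e.psum}, $\sum_kb_k\lesssim\E(u;[0,1]^n)$. For every $\xi>0$, \eqref{e.mean} gives
\[
M(2P)^p\le(1+\xi)M(2P')^p+C_\xi\fint_{2P}\fint_{2P}|u(x)-u(y)|^p\,dy\,dx.
\]
We average this over the $2^n$ cubes $P'$. If $\xi$ is so small that $\theta=(1+\xi)(2^n\lambda^{n-\alpha})^{-1}<1$, we get $a_k\le\theta a_{k+1}+Cb_k$. Since $a_k=0$ for large $k$, it follows that $\sum_ka_k\lesssim\sum_kb_k$. Finally, $\int_{[0,1]^n}|u|^p\lesssim a_0+\E(u;[0,1]^n)$ by \eqref{e.mean}.
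\end{proof}

\begin{lem}\label{l.device}
Let $U$ be a bounded open set, and write $d_U=\dist(\cdot,\partial U)$. Let $K\subset U$ be compact, and let $V$ be the union of the cubes of $\W(U)$ that meet $K$. There is a nondegenerate open set $G$ with $V\subset G\subset U$ and $|U\setminus G|=0$ such that
\begin{equation}\label{e.sink}
\int_{G\setminus V}|u|^pd^{-\alpha}\lesssim\E(u),\qquad u\in C_c(G).
\end{equation}
Moreover, if $F\subset V$ is measurable and $\int_{V\setminus F}|u|^pd_U^{-\alpha}\le\Theta\,\E(u)$ for all $u\in C_c(G)$, then
\begin{equation}\label{e.Nbound}
N(G)\lesssim1+\Theta+\int_Fd_U^{-n}.
\end{equation}
In particular, $N(G)\lesssim1+\int_Vd_U^{-n}<\infty$.
\end{lem}

\begin{proof}
For each $R\in\W(U)$ that does not meet $K$, let $E_R$ be the image of $E$ under the homothety that maps $[0,1]^n$ onto $R$. Let $G=U\setminus\bigcup_RE_R$. Since $E_R\subset\frac14R$, the set $G$ is open, $d\simeq d_U$ on $V$, and $d\simeq\dist(\cdot,E_R)$ on $R\cap G$. Lemma \ref{l.cantor}, applied in each $R$, gives \eqref{e.sink}. In particular, $G$ is nondegenerate.

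Let $\F\subset\W(G)$ be finite, and let $u\in C_c(G)$ satisfy $u\ge1$ on its cubes. For $Q\in\F$,
\[
\cp(Q)\lesssim\min\{\E(u),\mu(Q)\}\lesssim\int_Q\min\{\E(u)\,d^{-n},|u|^pd^{-\alpha}\}.
\]
We sum over $Q$, using the first entry of the minimum on $F$ and the second on $G\setminus F$. This bounds $N_0(G)$ as in \eqref{e.Nbound}, and $N(G)\lesssim N_0(G)$.
\end{proof}

We shall use three elementary remarks. First, if $\rho\ge d_U$ is $1$-Lipschitz and $\rho\ge h$ on $K$, then $\rho\ge h/2$ on $V$, by \eqref{e.whitney}. Second, if $0\le v\le1$ is $1/h$-Lipschitz and constant outside a set $X$, then
\begin{equation}\label{e.lip}
\E(v)\lesssim|X|\,h^{-\alpha}.
\end{equation}
Third, let $\rho>0$ be $1$-Lipschitz and $v=g(\log_2\rho)$, where $g$ is $1/T$-Lipschitz and constant on $(-\infty,-T]$ and on $[0,\infty)$. Then
\begin{equation}\label{e.loglip}
\E(v)\lesssim T^{-p}\int_{G\cap\{\rho<1\}}\max\{\rho,2^{-T}\}^{-\alpha}.
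\end{equation}
Indeed, if $\rho(x)\le\rho(y)$ and $v(x)\ne v(y)$, then $\rho(x)<1$ and
\[
|v(x)-v(y)|\le T^{-1}\log_2\big(1+|x-y|/\max\{\rho(x),2^{-T}\}\big).
\]
Now integrate in $y$.

\begin{proof}[Proof of Theorem \ref{t.sharp}]
In each case $G$ is obtained from $U$ and $K$ by Lemma \ref{l.device}. Continuous functions supported in $K$ then belong to $C_c(G)$, and $d\le d_U$. In all examples $H(G)\to\infty$, so that $N(G)\to\infty$ by Theorem \ref{t.main}.

\medskip\noindent\emph{The case $\alpha=n$.}
Let $T$ be large, $U=B(0,2)\setminus\{0\}$ and $K=\{2^{-T}\le|x|\le1\}$. Then $N(G)\lesssim T$ by Lemma \ref{l.device}. Take $v=g(\log_2|x|)$ with $g(\sigma)=T^{-1}(\min\{\sigma+T,-\sigma\})_+$. By \eqref{e.loglip} we have $\E(v)\lesssim T^{1-p}$, while $\int v^pd^{-n}\gtrsim T$. Hence $H(G)\gtrsim T^p\gtrsim N(G)^p$.

\medskip\noindent\emph{The case $\alpha<1=n$.}
Let $U=(0,1)$ and $K=[h,1-h]$ with $h=2^{-T}$. Again $N(G)\lesssim T$. The function $v=\min\{1,(d_U/h-1)_+\}$ has $\E(v)\lesssim h^{1-\alpha}$ by \eqref{e.lip}. Hence $H(G)\gtrsim2^{T(1-\alpha)}$, and $\log H(G)\gtrsim N(G)$ for large $T$.

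\medskip\noindent\emph{A perforated cube.}
The remaining examples have $\alpha<n$ and share the following setting. Let $L$ be a large integer, and let $U=(0,L)^n\setminus\Z^n$. Let $\rho$ be the distance to the boundary of $(0,L)^n$, and let $\tau$ be the distance to $\Z^n\cap(0,L)^n$. Then $d_U=\min\{\rho,\tau\}\lesssim1$. For $0<h\le L/8$ and $0<h'\le1/8$ we take
\[
K=\{x\in U:\rho(x)\ge h,\ \tau(x)\ge h'\}.
\]
Suppose that $0\le v\le1$ is continuous, $v=0$ where $\rho\le h$, and $v=1$ where $\rho\ge L/4$. We test \eqref{e.hardy} with the product of $v$ and $\min\{1,(\tau/h'-1)_+\}$. By \eqref{e.lip},
\begin{equation}\label{e.Hlow}
H(G)\gtrsim\frac{L^n}{\E(v)+L^n(h')^{n-\alpha}}.
\end{equation}

\medskip\noindent\emph{The lower bound, and the cases with $\Phi(t)=t$.}
Let $h=L/8$ and $(h')^{n-\alpha}\le L^{-\alpha}$. With $v=\min\{1,(\rho/h-1)_+\}$, inequalities \eqref{e.lip} and \eqref{e.Hlow} give $H(G)\gtrsim L^\alpha$. The set $G\setminus V$ contains $G\cap\{\rho<L/16\}$, so it has measure $\simeq L^n$. Thus $\nu(G\setminus V)\gtrsim L^{n-\alpha}$ by \eqref{e.sink}.

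Given $Q\in\W(G)$ with centre $x$, we join $Q$ to $G\setminus V$ by the sets $G\cap B(x,2^j\ell(Q))$ with $\ell(Q)\le2^j\ell(Q)\le L$. Their measures are $\simeq(2^j\ell(Q))^n$, since $G$ is a cube up to a null set. So \eqref{e.chain} gives $\nu(Q)\gtrsim\mu(Q)$, and $H(G)\lesssim N(G)$ by \eqref{e.embedding}. Hence $H(G)\simeq N(G)$, and these are finite and tend to infinity with $L$. This proves the last statement of the theorem, and it settles the cases in which $\Phi(t)=t$.

\medskip\noindent\emph{The cases $\alpha\le1<n$.}
Let $h=2^{-T}$ and $\varepsilon=2^{-J}$ with integers $1\le J\le T$. Put
\begin{align*}
\kappa&=L^{n-1}h^{1-\alpha},&v&=\min\{1,(\rho/h-1)_+\}&&\text{if }\alpha<1,\\
\kappa&=L^{n-1}T^{1-p},&v&=\min\{1,T^{-1}(\log_2(\rho/h))_+\}&&\text{if }\alpha=1.
\end{align*}
By \eqref{e.lip} and \eqref{e.loglip}, $\E(v)\lesssim\kappa$ in both cases.

To estimate $N(G)$ we use \eqref{e.Nbound} with $F=V\cap\{\rho\ge\varepsilon\}$. Since $\tau\ge h'/2$ on $V$,
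\[
\int_Fd_U^{-n}\lesssim(L/\varepsilon)^{n-1}+L^n\log(1/h').
\]
On $V\setminus F$ we have $h/2\le\rho<\varepsilon$ and $d_U=\rho$. Fix a face of $(0,L)^n$. For $j\ge1$, let $\Gamma_j$ be the set of points of $G$ at distance less than $2^{-j}$ from this face. The layer $\Gamma_{T+1}$ does not meet $V$, and $d\le h$ on it. So \eqref{e.sink} gives
\[
M(\Gamma_{T+1})^p\lesssim L^{1-n}h^{\alpha-1}\E(u),\qquad u\in C_c(G).
\]
Up to a null set, $\Gamma_j$ is the union of $(2^jL)^{n-1}$ dyadic cubes $S$ of side $2^{-j}$, and $\Gamma_{j+1}$ consists of one half of each. We argue as for \eqref{e.mean}, but on the union of the sets $S\times(S\cap\Gamma_{j+1})$. This gives
\[
|M(\Gamma_j)^q-M(\Gamma_{j+1})^q|^{p/q}\lesssim L^{1-n}2^{j(1-\alpha)}\sum_{\ell(S)=2^{-j}}\PP(S).
\]
We add these estimates with the help of \eqref{e.psum}, using a geometric series if $\alpha<1$ and H\"older's inequality if $\alpha=1$. The result is that $M(\Gamma_j)^p\lesssim\E(u)/\kappa$ for $1\le j\le T$. Summing over the faces, we obtain
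\[
\int_{V\setminus F}|u|^pd_U^{-\alpha}\lesssim\frac{L^{n-1}}\kappa\sum_{j=J}^T2^{-j(1-\alpha)}\,\E(u).
\]
Thus
\begin{equation}\label{e.Nex}
N(G)\lesssim(L/\varepsilon)^{n-1}+L^n\log(1/h')+
\begin{cases}(\varepsilon/h)^{1-\alpha},&\text{if }\alpha<1,\\ T^p,&\text{if }\alpha=1.\end{cases}
\end{equation}

Now let $t$ be large, and choose $L\simeq\Psi(t)^{1/n}$ and $h'=t^{-3}$. If $\alpha<1$, we choose $J$ and $T$ so that
\[
\varepsilon\simeq Lt^{-1/(n-1)},\qquad(\varepsilon/h)^{1-\alpha}\simeq t.
\]
If $\alpha=1$, we choose $\varepsilon=1/2$ and $T\simeq t^{1/p}$. In both cases \eqref{e.Nex} gives $N(G)\lesssim t$. Also $\kappa\gtrsim L^{n-1}t^{-2}\gtrsim L^n(h')^{n-\alpha}$, so \eqref{e.Hlow} gives
\[
H(G)\gtrsim\frac{L^n}\kappa\simeq
\begin{cases}
L^\alpha\,t^{(n-\alpha)/(n-1)},&\text{if }\alpha<1,\\
L\,t^{1-1/p},&\text{if }\alpha=1.
\end{cases}
\]
If $\alpha<1$, or if $\alpha=1$ and $p>n$, the right-hand side is $\simeq\Phi(t)\gtrsim\Phi(N(G))$. These were the remaining cases.
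\end{proof}

\end{document}
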